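\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\lb{[\![}
\def\rb{]\!]}
\def\T{\mathcal{T}}
\def\cc{\mathcal{C}}
\def\G{\mathcal{G}}
\def\K{\mathcal{K}}
\def\bN{\mathbf{N}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\D{\mathrm{d}}
\def\ee{\mathbf{e}}
\def\pr{\mathrm{pr}}
\def\ve{\varepsilon}
\def\wt{\widetilde}
\def\ov{\overline}
\def\rem{\smallskip\noindent{\bf Remark. }}

\title{A sharp criterion for the subordination of L\'evy trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the local time at a regular point of a strong Markov process indexed by a
L\'evy tree, with no continuity, recurrence or moment assumption. An explicit integral
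test decides between two behaviors. Either the local time is unbounded on the tree, or
it is continuous, and it is then a time change of the height process of a new L\'evy
tree. This applies in particular to the running maximum of any spectrally negative
L\'evy process. We also prove that the L\'evy trees obtained in this way from the
Brownian tree are exactly those whose L\'evy measure has a completely monotone density.
\end{abstract}

\section{Introduction}

Replacing time by a local time is a classical way of producing new Markov processes
from old ones. Le Gall \cite{LG} showed that the same idea produces new random trees,
and used it to describe the metric net of the Brownian map. The purpose of this paper
is to find the exact range of validity of his subordination theorem.

Let us first recall the operation. Let $\T$ be a compact $\R$-tree with root $\rho$.
We write $\lb\rho,a\rb$ for the ancestral line of $a\in\T$, and $a\wedge b$ for the last
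common ancestor of $a$ and $b$. Suppose that $g:\T\to\R_+$ is continuous, vanishes at
$\rho$ and is nondecreasing along ancestral lines. The quotient of $\T$ by the
pseudo-metric
$$d^{(g)}(a,b)=g(a)+g(b)-2g(a\wedge b)$$
is a compact $\R$-tree, called the subordinate tree. Theorems 1 and 2 of \cite{LG} deal
with the case where $\T$ is the Brownian tree and $g$ is the running maximum of Brownian
motion indexed by $\T$. The first one says that the subordinate tree is the L\'evy tree
with branching mechanism $\sqrt{8/3}\,\lambda^{3/2}$. The second one, which is stronger,
says that $g$, read along the contour of $\T$, is a time change of the height process of
this L\'evy tree.

The running maximum is a local time of reflected Brownian motion, and
\cite[Theorem 16]{LG} extends the first statement to other local times. The most general
result that we know of is due to Riera and Rosales-Ortiz \cite[Theorem 5.1]{RR}, who
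obtain both statements for Markov processes indexed by L\'evy trees (see also \cite{RR2}).
In these works the Markov process has continuous paths, and the local time is taken at a
recurrent point where the process spends zero time. Moreover, hypotheses of Kolmogorov
type ensure from the outset that the local time is continuous on the tree. We will remove
all these assumptions, and replace the last one by a necessary and sufficient condition.

By a branching mechanism we mean a function of the form
\begin{equation}\label{mech}
\psi(\lambda)=\alpha\lambda+\beta\lambda^2
+\int_{(0,\infty)}(e^{-\lambda x}-1+\lambda x)\,\pi(\D x),\qquad\lambda\ge0,
\end{equation}
with $\alpha,\beta\ge0$ and $\int(x\wedge x^2)\,\pi(\D x)<\infty$. We fix such a function,
satisfying Grey's condition
\begin{equation}\label{grey}
\int_1^\infty\frac{\D\lambda}{\psi(\lambda)}<\infty .
\end{equation}
The $\psi$-L\'evy tree is the compact $\R$-tree $\T_H$ coded by the height process
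$(H_s)_{0\le s\le\sigma}$ under its excursion measure $\bN^\psi$. We write
$p_H:[0,\sigma]\to\T_H$ for the projection. The Brownian tree of \cite{LG} corresponds
to $\psi(\lambda)=2\lambda^2$.

Let $\xi$ be a c\`adl\`ag strong Markov process in a Polish space $E$, and let $L$ be its
local time at a regular point $o$ (Section \ref{sec:mech} lists the properties that we
use). We denote by $\phi$ the Laplace exponent of the inverse local time. Given $\T_H$, we
run the pair $(\xi,L)$ from $(o,0)$ along the ancestral lines of the points $p_H(q)$,
$q\in\Q\cap[0,\sigma]$, with conditionally independent evolutions after each branching
point. The local time is extended to the whole tree by
\begin{equation}\label{defLambda}
\Lambda_a=\sup\big\{L_{a\wedge p_H(q)}:q\in\Q\cap[0,\sigma]\big\}\in[0,\infty],
\qquad a\in\T_H .
\end{equation}
We also write $\Lambda_s=\Lambda_{p_H(s)}$ for $s\in[0,\sigma]$, and $\N$ for the measure
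governing all these objects. In the settings of \cite{LG,RR}, $\Lambda_s$ is the local
time at the tip of the snake.

\begin{theorem}\label{main}
The function $\wt\psi$ defined in Section \ref{sec:mech} is a branching mechanism, and
\begin{equation}\label{bounds}
\tfrac12\,\lambda\,\phi\big(\psi(\lambda)/\lambda\big)\le\wt\psi(\lambda)
\le\lambda\,\phi\big(\psi(\lambda)/\lambda\big),\qquad\lambda>0 .
\end{equation}
\begin{enumerate}
\item[\rm(i)] Suppose that
\begin{equation}\label{test}
\int_1^\infty\frac{\D\lambda}{\lambda\,\phi\big(\psi(\lambda)/\lambda\big)}<\infty .
\end{equation}
Then $\Lambda$ is finite and continuous on $\T_H$, $\N$ a.e. There exist a process
$(\wt H_t)_{0\le t\le\tilde\sigma}$, whose law under $\N$ is that of $H$ under
$\bN^{\wt\psi}$, and a continuous nondecreasing surjection
$\Gamma:[0,\sigma]\to[0,\wt\sigma]$, such that, $\N$ a.e.,
$$\Lambda_s=\wt H_{\Gamma_s}\qquad\hbox{for every }s\in[0,\sigma].$$
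The pair $(\wt H,\Gamma)$ is a.e.\ unique, and is a measurable function of
$(\Lambda_s)_{0\le s\le\sigma}$. The subordinate tree of $\T_H$ with respect to $\Lambda$
is a $\wt\psi$-L\'evy tree.
\item[\rm(ii)] If \eqref{test} fails, then
$\sup\{\Lambda_q:q\in\Q\cap[0,\sigma]\}=\infty$, $\N$ a.e.
\end{enumerate}
\end{theorem}

In case (ii) no modification of $\Lambda$ is bounded. Thus the conclusions of
\cite[Theorems 1 and 2]{LG} hold whenever the subordinate tree can be defined as a compact
tree. The test depends on the Markov process only through $\phi$. For instance, if
$\phi(q)$ is of order $(\log q)^a$ at infinity and the tree is Brownian or stable, then
\eqref{test} holds exactly when $a>1$. In these examples the moments of $L_t$ decay only
logarithmically as $t\to0$, so that Kolmogorov's criterion is of no use.

Our second result concerns the running maximum. Let $Y$ be a L\'evy process with no
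positive jumps whose paths are not nonincreasing. These are precisely the L\'evy
processes whose running maximum is continuous and not identically zero. Write
$E[e^{aY_t}]=e^{t\kappa(a)}$ for $a\ge0$, and let $\Phi(q)$ be the largest root of
$\kappa(a)=q$.

\begin{theorem}\label{maximum}
Let $\Lambda$ be the running maximum, along ancestral lines, of the process $Y$ indexed by
the $\psi$-L\'evy tree. Then Theorem \ref{main} holds with $\phi=\Phi$. If
$\psi(\lambda)=c_0\lambda^\gamma$ and $\kappa(a)=c_1a^\vartheta$, where $c_0,c_1>0$ and
$\gamma,\vartheta\in(1,2]$, then we are in case {\rm(i)}, and
$$\wt\psi(\lambda)=p\,\Big(\frac{c_0\,\mathbf{\Gamma}(p)}
{c_1\,\mathbf{\Gamma}(p+\vartheta)}\Big)^{1/\vartheta}\lambda^{1+1/p},
\qquad p=\frac{\vartheta}{\gamma-1},$$
where $\mathbf{\Gamma}$ is Euler's function.
\end{theorem}

The values $\gamma=\vartheta=2$, $c_0=2$, $c_1=1/2$ give back $\sqrt{8/3}\,\lambda^{3/2}$.
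When $Y$ is Brownian motion, \eqref{test} is equivalent to
$\int^\infty(\int_0^\lambda\psi)^{-1/2}\D\lambda<\infty$. This special case of the test is
known. It is Sheu's condition for the compactness of the range of super-Brownian motion
\cite{Sheu}, and the condition of Duquesne and Le Gall \cite[Section 4.5]{DLG} for the
continuity of the corresponding snake. Hesse and Kyprianou \cite{HK} interpreted it as
Grey's condition for a process of exit masses.

It is natural to ask which L\'evy trees can be reached by subordination. For the Brownian
tree we give a complete answer. We say that a branching mechanism is of class (CM) if the
measure $\pi$ in \eqref{mech} has a completely monotone density, possibly zero.

\begin{theorem}\label{classif}
If $\psi$ is of class {\rm(CM)}, then so is $\wt\psi$, for every choice of $(\xi,L)$.
A L\'evy tree is distributed as the subordinate tree of the Brownian tree with respect to
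the local time of some Markov process if and only if its branching mechanism is of class
{\rm(CM)}.
\end{theorem}

The Markov process used for the ``if'' part is the residual lifetime process, by which
Bertoin, Le Gall and Le Jan \cite{BLL} obtained superprocesses with such mechanisms from
the Brownian snake. The main point of Theorem \ref{classif} is that no other Markov
process can give anything more.

Our method differs from those of \cite{LG,RR}, which rest on exit measures and on the
special Markov property of a continuous snake. We work instead with the Galton--Watson
trees spanned by Poisson marks on $\T_H$, which come from \cite{DLG} (see also \cite{DW}).
We show that the subordinate of such a tree has exactly the law, order included, of the
tree spanned by Poisson marks for the mechanism $\wt\psi$. Continuity of $\Lambda$ is then
a consequence of the compactness of the $\wt\psi$-L\'evy tree. The idea that stopping lines
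of a branching Markov process yield a Galton--Watson process goes back at least to Neveu
\cite{Nev}. Related statements were recently obtained by Aurillard and Mourichoux
\cite{AM} for the records of branching random walks, and by Bertoin, Riera and
Rosales-Ortiz \cite{BRR} for self-similar Markov trees. To recover the time scale of
$\wt H$ we use the dyadic approximation of \cite[Section 5]{LG}.

Sections \ref{sec:finite} and \ref{sec:levy} contain preliminaries on finite trees and on
L\'evy trees. The function $\wt\psi$ is constructed in Section \ref{sec:mech}, and the
identity for Galton--Watson trees is proved in Section \ref{sec:GW}. The two cases of
Theorem \ref{main} are treated in Sections \ref{sec:conv} and \ref{sec:div}. Theorems
\ref{maximum} and \ref{classif} are proved in Sections \ref{sec:max} and \ref{sec:CM}.

\section{Subordination of finite trees}\label{sec:finite}

A \emph{finite tree} is an ordered tree with finitely many edges of positive length,
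described recursively as $\theta=(\ell;\theta_1,\dots,\theta_k)$. Here $\ell>0$ is the
length of the edge issued from the root, $k\in\{0,2,3,\dots\}$, and
$\theta_1,\dots,\theta_k$ are the finite trees grafted, from left to right, at the top of
that edge. A \emph{forest} $F$ is a finite, possibly empty, sequence of finite trees, and
$\#F$ is its number of terms. We view $F$ as an $\R$-tree by glueing the roots, the empty
forest being a point.

For $\ell\ge0$, let $\ell*F$ be the forest obtained by placing $F$ on top of a segment of
length $\ell$. Precisely, $0*F=F$. If $\ell>0$, then $\ell*F$ is the single tree
$(\ell;F)$ when $\#F\ne1$, and it is the single tree $(\ell+\ell';F')$ when $F$ consists of
the tree $(\ell';F')$.

Let $g$ be a continuous function on $\theta=(\ell;\theta_1,\dots,\theta_k)$ that vanishes
at the root and is nondecreasing along ancestral lines. Let $r$ be its value at the top of
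the first edge, and let $g_i$ be the restriction of $g-r$ to $\theta_i$. We define the
\emph{subordinate forest} $\theta^g$ inductively by
\begin{equation}\label{rec}
\theta^g=r*\big(\theta_1^{g_1}\cdots\theta_k^{g_k}\big),
\end{equation}
where the product denotes concatenation of forests.

A \emph{tour} of a forest is a continuous path that starts from the root, visits the
leaves from left to right and returns to the root, moving monotonically (pauses are
allowed) along the geodesic between two consecutive ones of these points. The distance
from the root along a tour is called a \emph{contour} of the forest. A function that rises
from $0$ to $r$, follows a contour of $F$ shifted by $r$, and descends to $0$ is a contour
of $r*F$. Induction on \eqref{rec} therefore gives the following two facts. The $\R$-tree
$\theta^g$ is isometric to the quotient of $\theta$ by $d^{(g)}$. If $c$ is a tour of
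$\theta$, then $g\circ c$ is a contour of $\theta^g$.

We will compare functions up to reparameterization. Let $\cc$ be the set of continuous
functions $f:[0,\sigma_f]\to\R_+$, with $0<\sigma_f<\infty$, that vanish at both endpoints.
It is a Polish space when $f$ is identified with $(\sigma_f,f(\sigma_f\,\cdot))$. A
\emph{time change} is a continuous nondecreasing surjection between two compact intervals.
The Fr\'echet pseudo-metric on $\cc$ is
$$\delta(f,g)=\inf_\gamma\|f-g\circ\gamma\|_\infty ,$$
where $\gamma$ ranges over increasing homeomorphisms from $[0,\sigma_f]$ onto
$[0,\sigma_g]$. We write $\ov\cc$ for the completion of the associated metric space, and
$[f]\in\ov\cc$ for the class of $f$. The map $f\mapsto[f]$ is continuous, and $\ov\cc$ is
Polish. The next lemma is standard.

\begin{lemma}\label{frechet}
If $f=g\circ\gamma$ for a time change $\gamma$, then $\delta(f,g)=0$. The converse holds if
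$g$ is constant on no nontrivial interval.
\end{lemma}

\begin{proof}
Any time change is a uniform limit of increasing homeomorphisms, which gives the first
assertion. For the converse, take homeomorphisms $\gamma_n$ with
$\|f-g\circ\gamma_n\|_\infty\to0$. By Helly's theorem we may assume that $\gamma_n$
converges pointwise to a nondecreasing function $\gamma$. Then $f=g\circ\gamma$,
$\gamma(0)=0$ and $\gamma(\sigma_f)=\sigma_g$. Put $\gamma(0-)=0$ and
$\gamma(\sigma_f+)=\sigma_g$. If $\gamma(s-)<y<\gamma(s+)$, then $\gamma_n^{-1}(y)\to s$,
and so $g(y)=f(s)$. A jump of $\gamma$ would thus produce an interval on which $g$ is
constant.
\end{proof}

In particular all contours of a given finite tree have the same class in $\ov\cc$, since
they are time changes of the contour run at unit speed.

\section{L\'evy trees}\label{sec:levy}

We use the definitions and normalizations of \cite{DLG}, which are also those of
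\cite[Section 3]{LG}. Note that \eqref{grey} forces $\psi(\lambda)/\lambda\to\infty$ as
$\lambda\to\infty$.

Let $\lambda>0$, and set
\begin{equation}\label{defG}
b=\psi'(\lambda),\qquad G(z)=z+\frac{\psi(\lambda(1-z))}{\lambda b},\quad 0\le z\le1 .
\end{equation}
Then $G(z)=\sum_k p_kz^k$ is a probability generating function, with $p_1=0$ and $G(z)>z$
on $[0,1)$. We let $Q^\psi_\lambda$ be the law of the ordered Galton--Watson tree with
offspring distribution $(p_k)$ and with independent exponential edge lengths of parameter
$b$. This is a law on finite trees. By Kolmogorov's backward equation,
\begin{equation}\label{flow}
w_r(\lambda):=\lambda\,Q^\psi_\lambda(\hbox{height}>r)
\qquad\hbox{solves}\qquad \partial_rw_r=-\psi(w_r),\quad w_0=\lambda .
\end{equation}
These definitions make sense for every nonlinear branching mechanism, whether or not
\eqref{grey} holds.

Take a Poisson measure on $\R_+^2$ with Lebesgue intensity, independent of everything
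else. We say that $s\in[0,\sigma]$ is a $\lambda$-mark if there is an atom $(s,y)$ with
$y\le\psi(\lambda)$. Let $A_\lambda$ be the event that there is a $\lambda$-mark, and let
$\T_\lambda$ be the union of $\{\rho\}$ and of the segments $\lb\rho,p_H(s)\rb$ over all
$\lambda$-marks $s$. The marks project to distinct leaves of $\T_H$. On $A_\lambda$ we
view $\T_\lambda$ as a finite tree, whose leaves are ordered as the marks are.

\begin{proposition}[{\cite[Theorem 3.2.1]{DLG}}]\label{marks}
We have $\bN^\psi(A_\lambda)=\lambda$, and the law of the ordered tree $\T_\lambda$ under
$\bN^\psi(\cdot\mid A_\lambda)$ is $Q^\psi_\lambda$.
\end{proposition}

Let $\pr_\lambda(a)$ be the last ancestor of $a\in\T_H$ that belongs to $\T_\lambda$. The
map $\pr_\lambda$ is $1$-Lipschitz. Since the marks become dense, it converges uniformly to
the identity as $\lambda\to\infty$. Furthermore, $\pr_\lambda\circ p_H$ is a tour of
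$\T_\lambda$. Indeed, let $t<t'$ be consecutive elements of the set formed by the
$\lambda$-marks, $0$ and $\sigma$. For $s\in[t,t']$, the point $\pr_\lambda(p_H(s))$ is the
higher of the two points $p_H(s)\wedge p_H(t)$ and $p_H(s)\wedge p_H(t')$, whose heights are
$\min_{[t,s]}H$ and $\min_{[s,t']}H$. It therefore moves monotonically from $p_H(t)$ to
$p_H(t')$.

We next observe that $H$ is determined by its class $[H]$. For $f\in\cc$, let $N_n(f,t)$ be
the sum over $j\ge0$ of the numbers of upcrossings of $[j2^{-n},(j+1)2^{-n}]$ completed by
$f$ during $[0,t]$. Set $v_n=2^n\bN^\psi(\max H\ge2^{-n})$. For the height process of the
L\'evy process with exponent $\psi$, under the underlying probability measure, one has for
every $A>0$
\begin{equation}\label{count}
\sup_{t\le A}\big|v_n^{-1}N_n(H,t)-t\big|\longrightarrow0\quad\hbox{in probability, as }
n\to\infty .
\end{equation}
This is established in the proof of \cite[Proposition 9]{LG}, for every $\psi$ satisfying
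\eqref{grey}. (Upcrossings are counted there when they start, which changes the total by
at most one.)

\begin{lemma}\label{recover}
There exist a sequence $n_k\uparrow\infty$ and a Borel set $\G\subset\cc$, with
$\bN^\psi(H\notin\G)=0$, having the following properties.
\begin{enumerate}
\item[\rm(a)] If $f\in\cc$, $g\in\G$ and $[f]=[g]$, there is a unique time change $\gamma$
such that $f=g\circ\gamma$. It is given by $\gamma(s)=\lim_kv_{n_k}^{-1}N_{n_k}(f,s)$.
\item[\rm(b)] The map $g\mapsto[g]$ is a bijection from $\G$ onto a Borel subset of
$\ov\cc$, and its inverse $J$ is Borel measurable.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $(n_k)$ along which \eqref{count} holds a.s.\ for every $A$. Let $\G$ be the set of
all $g\in\cc$ such that $v_{n_k}^{-1}N_{n_k}(g,t)\to t$ for every $t\in[0,\sigma_g]$. By
monotonicity it is enough to require this for rational multiples of $\sigma_g$, so $\G$ is
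Borel. Upcrossing counts add up when a path is cut at one of its zeros. Hence a.s.\ all
excursions of the height process belong to $\G$, that is, $\bN^\psi(H\notin\G)=0$.

A function $g\in\G$ is constant on no nontrivial interval, since $N_n(g,\cdot)$ would be
constant there. So (a) follows from Lemma \ref{frechet} and the identity
$N_n(g\circ\gamma,s)=N_n(g,\gamma(s))$. If in addition $f\in\G$, then $\gamma$ is the
identity and $f=g$. The continuous map $g\mapsto[g]$ is thus injective on $\G$, and (b)
follows from the Lusin--Souslin theorem.
\end{proof}

\section{The subordinate branching mechanism}\label{sec:mech}

Let us state our assumptions on the spatial motion. The processes $\xi$ and $L$ are
adapted to a right-continuous filtration, $\xi$ is c\`adl\`ag, and $L$ is finite,
continuous and nondecreasing. Under $P_x$, $\xi_0=x$ and $L_0=0$. The law of $(\xi,L)$
under $P_x$ is measurable in $x$, where measurability on $E$ may be understood in the
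universal sense. We set $\tau_r=\inf\{t\ge0:L_t>r\}$, and we assume the following.
\begin{enumerate}
\item[(A1)] For every stopping time $T$, on $\{T<\infty\}$, the conditional law of
$(\xi_{T+t},L_{T+t}-L_T)_{t\ge0}$ given the past is the law of $(\xi,L)$ under $P_{\xi_T}$.
\item[(A2)] $P_o(\tau_0=0)=1$. For every $x\in E$ and $r\ge0$, we have $\xi_{\tau_r}=o$,
$P_x$ a.s.\ on $\{\tau_r<\infty\}$.
\end{enumerate}
These are the basic properties of the local time at a regular point \cite[Section V.3]{BG}.
The point $o$ may be transient, sticky or holding. Under $P_o$, $\tau$ is a possibly killed
subordinator, and $\phi$ is defined by $E_o[e^{-q\tau_r}]=e^{-r\phi(q)}$ for $q>0$ and by
$\phi(0)=\phi(0+)$. The continuity of $L$ gives $\tau_1>0$. Hence $\phi>0$ on $(0,\infty)$
and $\phi(\infty)=\infty$.

For $q>0$ and a bounded measurable function $f$ on $E$, we set
$$U^qf(x)=E_x\Big[\int_0^\infty e^{-qt}f(\xi_t)\,\D t\Big],\qquad
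V^q(x)=E_x\Big[\int_0^\infty e^{-qt}\,\D L_t\Big]=\frac{E_x[e^{-q\tau_0}]}{\phi(q)} .$$
Let $\chi:\R_+\to\R_+$ be continuous and let $\lambda\ge0$. A \emph{$(\chi,\lambda)$-solution}
is a pair $(u,c)$, where $u:E\to\R_+$ is bounded and measurable and $c\in\R$, such that
$u(o)=\lambda$ and
\begin{equation}\label{eq}
u=U^q\big(qu-\chi(u)\big)+c\,V^q .
\end{equation}
If \eqref{eq} holds for one value of $q>0$, it holds for all of them. Indeed, the resolvent
identities $U^q=U^{q'}+(q'-q)U^{q'}U^q$ and $V^q=V^{q'}+(q'-q)U^{q'}V^q$ turn \eqref{eq}
into
$$u=U^{q'}\big(qu-\chi(u)\big)+cV^{q'}+(q'-q)U^{q'}u .$$
By the strong Markov property at $\tau_0$, the pair $(u,c)$ is a $(\chi,\lambda)$-solution
if and only if, for one (and then for every) $q>0$,
\begin{align}
u(x)&=\lambda\,E_x[e^{-q\tau_0}]
+E_x\Big[\int_0^{\tau_0}e^{-qt}\big(qu-\chi(u)\big)(\xi_t)\,\D t\Big],\qquad x\in E,
\label{equ}\\
c&=\phi(q)\Big(\lambda-U^q\big(qu-\chi(u)\big)(o)\Big).\label{eqc}
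\end{align}

\begin{lemma}\label{solution}
For every $\lambda\ge0$ there is a unique $(\psi,\lambda)$-solution, which we denote by
$(u_\lambda,\wt\psi(\lambda))$. We have $u_\lambda\le\lambda$. If $(u,c)$ is a
$(\chi,\lambda)$-solution with $u\le\lambda$, then
\begin{equation}\label{stab}
\psi\big(\|u-u_\lambda\|_\infty\big)\le\max_{[0,\lambda]}|\chi-\psi| .
\end{equation}
\end{lemma}

\begin{proof}
For $\lambda=0$ the pair $(0,0)$ is a solution. For $\lambda>0$ take $q=\psi'(\lambda)$.
The function $y\mapsto qy-\psi(y)$ is nondecreasing on $[0,\lambda]$, with values in
$[0,q\lambda]$. The right-hand side of \eqref{equ}, with $\chi=\psi$, is thus a monotone map
of the set of measurable functions $u:E\to[0,\lambda]$ into itself. Its iterates started
from $0$ increase to a fixed point, and we define $c$ by \eqref{eqc}.

Now let $u$ and $u'$ solve \eqref{equ} with $\chi$ and $\psi$ respectively, and suppose
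that both take values in $[0,A]$, where $A>0$. Take $q=\psi'(A)$. On $[0,A]$ the function
$f(y)=qy-\psi(y)$ is concave and nondecreasing, and $f(0)=0$. Hence
$|f(y)-f(y')|\le f(|y-y'|)$. With $\Delta=\|u-u'\|_\infty$, we get from \eqref{equ} that
$q\Delta\le f(\Delta)+\max_{[0,A]}|\chi-\psi|$, that is,
$\psi(\Delta)\le\max_{[0,A]}|\chi-\psi|$. This gives \eqref{stab}, and also uniqueness
since $\psi>0$ on $(0,\infty)$.
\end{proof}

Let $m$ be the mean occupation measure of $\xi$ per unit of local time, defined by
$$\int f\,\D m=\frac1{E_o[L_\infty\wedge1]}\,E_o\Big[\int_0^{\tau_1}f(\xi_t)\,\D t\Big].$$
For $f\ge0$ bounded, the strong Markov property gives
$(1-e^{-\phi(q)})U^qf(o)=E_o[\int_0^{\tau_1}e^{-qt}f(\xi_t)\D t]$. Since
$E_o[L_\infty\wedge1]=\int_0^1e^{-r\phi(0)}\D r$, it follows that
\begin{equation}\label{limm}
\int f\,\D m=\lim_{q\downarrow0}\phi(q)\,U^qf(o).
\end{equation}

\begin{proposition}\label{estimates}
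The bounds \eqref{bounds} hold, and
\begin{equation}\label{formula}
\wt\psi(\lambda)=\phi(0)\,\lambda+\int\psi(u_\lambda)\,\D m .
\end{equation}
\end{proposition}

\begin{proof}
Let $\lambda>0$. We make three choices of $q$ in \eqref{eqc}. If
$q=\psi(\lambda)/\lambda$, then $qy-\psi(y)\ge0$ on $[0,\lambda]$, which gives the upper
bound. If $q=\psi'(\lambda)$, then $qy-\psi(y)\le q\lambda-\psi(\lambda)$, so that
\begin{equation}\label{lower}
\wt\psi(\lambda)\ge\frac{\psi(\lambda)}{\psi'(\lambda)}\,\phi\big(\psi'(\lambda)\big).
\end{equation}
The function $\psi'$ is nonnegative, nondecreasing and concave. Hence
$\psi(\lambda)/\lambda\le\psi'(\lambda)\le2\psi(\lambda)/\lambda$, and the lower bound
follows. Finally we let $q\downarrow0$ in
$$\wt\psi(\lambda)=\phi(q)\big(\lambda-qU^qu_\lambda(o)\big)
+\phi(q)\,U^q\big(\psi(u_\lambda)\big)(o).$$
The second term tends to $\int\psi(u_\lambda)\D m$. The first one lies in
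$[0,\lambda\phi(q)]$, so it tends to $0$ if $\phi(0)=0$. If $\phi(0)>0$, Jensen's inequality
gives
$\psi(qU^qu_\lambda(o))\le qU^q(\psi(u_\lambda))(o)\le q\wt\psi(\lambda)/\phi(q)\to0$, and
the first term tends to $\phi(0)\lambda$.
\end{proof}

\rem Formula \eqref{formula} is the counterpart of the formulas in \cite[Theorem 16]{LG}
and \cite{RR}. From \eqref{lower} and the upper bound in \eqref{bounds}, we also get
$\wt\psi(\lambda)/\lambda^2\to\beta\,\mathsf{d}$ as $\lambda\to\infty$, where $\mathsf{d}$ is
the drift of $\tau$. So $\wt\psi$ may have a quadratic part, which does not occur in the
setting of \cite{RR}.

\section{Subordination of the embedded Galton--Watson trees}\label{sec:GW}

The process $(\xi,L)$ indexed by a finite tree $\theta$ and started from $x$ is defined as
follows. We run $(\xi,L)$ under $P_x$ along the first edge. Conditionally on this piece of
path, we continue independently in each subtree from the position reached, and local times
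add up along ancestral lines. By the Markov property, the restriction of this process to a
subtree containing the root is the process indexed by that subtree. This consistency
justifies the construction preceding \eqref{defLambda}.

The function $\Lambda$ is a supremum of continuous functions that are nondecreasing along
ancestral lines. It is therefore nondecreasing and left-continuous along these lines. Every
point of $\T_H$ that has a strict descendant is an ancestor of $p_H(q)$ for some rational
$q$, and $\Lambda=L$ at such a point. Using left-continuity at the leaves, we obtain that,
conditionally on $H$ and on the marks, the restriction of $\Lambda$ to $\T_\lambda$ is
distributed as the local time indexed by $\T_\lambda$. In particular it is finite and
continuous.

We write $\P^\lambda_x$ for the probability measure under which $\theta$ has law
$Q^\psi_\lambda$ and $(\xi,L)$ is indexed by $\theta$ and started from $x$. By Proposition
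\ref{marks},
\begin{equation}\label{link}
(\T_\lambda,\Lambda_{|\T_\lambda})\hbox{ under }\N(\cdot\mid A_\lambda)
\hbox{ is distributed as }(\theta,L)\hbox{ under }\P^\lambda_o .
\end{equation}
The next proposition does not require \eqref{test}.

\begin{proposition}\label{GW}
The function $\wt\psi$ is a nonlinear branching mechanism. Let $\lambda>0$.
\begin{enumerate}
\item[\rm(i)] Under $\P^\lambda_o$, the forest $\theta^L$ is a single tree with law
$Q^{\wt\psi}_\lambda$.
\item[\rm(ii)] Under $\P^\lambda_x$, conditionally on $\#\theta^L$, the successive trees of
$\theta^L$ are independent with law $Q^{\wt\psi}_\lambda$. For $0\le\mu\le\lambda$,
\begin{equation}\label{gen}
\mathbb{E}^\lambda_x\big[(1-\mu/\lambda)^{\#\theta^L}\big]=1-u_\mu(x)/\lambda .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $b$ and $G$ be as in \eqref{defG}, and let $R_x$ be the law of $\theta^L$ under
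$\P^\lambda_x$. If $R$ is a subprobability measure on forests, let $R^k$ be the image of
$R^{\otimes k}$ under concatenation, and set $G(R)=\sum_kp_kR^k$. Let $\ell*R$ be the image
of $R$ under $F\mapsto\ell*F$. If $\ee$ is an independent exponential time of parameter
$b$, then \eqref{rec} reads
\begin{equation}\label{R1}
R_x=E_x\big[L_\ee*G(R_{\xi_\ee})\big].
\end{equation}
Since $L_\ee>0$, $P_o$ a.s., the law $R_o$ is carried by single trees. On
$\{\ee\le\tau_0\}$ we have $L_\ee=0$. Conditionally on $\{\tau_0<\ee\}$, the pair
$(\xi_\ee,L_\ee)$ has the same law as under $P_o$, by (A1), (A2) and the lack of memory of
$\ee$. Hence
\begin{equation}\label{R2}
R_x=P_x(\tau_0<\ee)\,R_o+E_x\big[\mathbf{1}_{\{\ee\le\tau_0\}}\,G(R_{\xi_\ee})\big].
\end{equation}

We first show that, given their number, the successive trees are independent with law
$R_o$. Let $\K$ be the set of subprobability measures $R$ such that
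$R=\sum_{j\ge0}R(\#=j)\,R_o^j$. This set is stable under mixtures, under limits in total
variation, and under $R\mapsto G(R)$. Set $R^{(0)}_x=0$, and define $R^{(n+1)}_x$ as the
right-hand side of \eqref{R2} with $R_{\xi_\ee}$ replaced by $R^{(n)}_{\xi_\ee}$. By
induction, $R_x^{(n)}\in\K$, $R^{(n)}_x\le R_x$, and the mass of $R^{(n)}_x$ is at least
$G^{\circ n}(0)$. Since $G^{\circ n}(0)\to1$, we conclude that $R_x\in\K$.

Next let $z=1-\mu/\lambda$, and let $h_z(x)$ be the left-hand side of \eqref{gen}. By
\eqref{R2},
$$h_z(x)=z\,P_x(\tau_0<\ee)+E_x\big[\mathbf{1}_{\{\ee\le\tau_0\}}G(h_z(\xi_\ee))\big].$$
We have $\lambda(1-G(1-y/\lambda))=y-\psi(y)/b$ for $0\le y\le\lambda$. So the last display
says that $\lambda(1-h_z)$ solves \eqref{equ} with $\chi=\psi$, $q=b$, and $\mu$ in place of
$\lambda$. Lemma \ref{solution} now gives \eqref{gen}.

Consider the probability generating function
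$\wt G(z)=E_o[G(h_z(\xi_\ee))]=\sum_k\wt p_kz^k$. By \eqref{gen} and \eqref{eqc},
$$\lambda\big(1-\wt G(z)\big)=U^b\big(bu_\mu-\psi(u_\mu)\big)(o)
=\mu-\wt\psi(\mu)/\phi(b),$$
which we rewrite as
\begin{equation}\label{key}
\wt\psi(\lambda(1-z))=\lambda\,\phi(b)\,\big(\wt G(z)-z\big),\qquad0\le z\le1 .
\end{equation}
The function $\wt\psi$ does not depend on $\lambda$, and $\lambda$ is arbitrary. Thus
\eqref{key} shows that $\wt\psi$ is continuous on $\R_+$ and smooth on $(0,\infty)$, with
$(-1)^n\wt\psi^{(n)}\ge0$ for $n\ge2$. Since $\wt\psi$ is convex and nonnegative and
vanishes at $0$, we also have $\wt\psi'\ge0$. So $\wt\psi'$ is a Bernstein function, and
integrating its L\'evy--Khintchine representation puts $\wt\psi$ in the form \eqref{mech}.
By \eqref{bounds}, $\wt\psi(\mu)/\mu\to\infty$ as $\mu\to\infty$, so $\wt\psi$ is not linear.

It remains to identify $R_o$. For $r\ge0$ and $f$ bounded, the strong Markov property at
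$\tau_r$ gives
$$E_o\big[f(\xi_\ee)\mathbf{1}_{\{L_\ee>r\}}\big]
=E_o\big[f(\xi_\ee)\mathbf{1}_{\{\tau_r<\ee\}}\big]=e^{-r\phi(b)}E_o[f(\xi_\ee)].$$
Hence $L_\ee$ is exponential with parameter $\phi(b)$ and independent of $\xi_\ee$. By
\eqref{R1}, and because $R_x\in\K$ for all $x$, $R_o$ is the law of
$\ell*(\theta_1,\dots,\theta_k)$, where $\ell$ is exponential with parameter $\phi(b)$, $k$
has generating function $\wt G$, the $\theta_i$ have law $R_o$, and all these variables are
independent. On the event $\{k=1\}$ we apply the same description to $\theta_1$, and so on.
This stops after a geometric number of steps, because differentiating \eqref{key} at $z=0$
gives $\phi(b)(1-\wt p_1)=\wt\psi'(\lambda)>0$. We obtain that under $R_o$ the first edge is
exponential with parameter $\wt\psi'(\lambda)$. Independently, it carries a sequence of
independent trees with law $R_o$, whose number has generating function
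$$\frac{\wt G(z)-\wt p_1z}{1-\wt p_1}=z+\frac{\wt G(z)-z}{1-\wt p_1}
=z+\frac{\wt\psi(\lambda(1-z))}{\lambda\,\wt\psi'(\lambda)} .$$
This means that $R_o=Q^{\wt\psi}_\lambda$.
\end{proof}

We let $\wt w_r(\lambda)$ be defined by \eqref{flow} with $\wt\psi$ in place of $\psi$, and
we write $M$ for the maximum of $L$ over $\theta$. Since $M$ is the height of $\theta^L$,
Proposition \ref{GW} gives
\begin{equation}\label{Mlaw}
\lambda\,\P^\lambda_o(M>r)=\wt w_r(\lambda),\qquad
\lambda\,\P^\lambda_x(M>r)=u_{\wt w_r(\lambda)}(x),\qquad r\ge0 .
\end{equation}

\section{The local time as a time-changed height process}\label{sec:conv}

The first assertion of Theorem \ref{main} is contained in Propositions \ref{estimates} and
\ref{GW}. In this section we assume \eqref{test}. By \eqref{bounds}, $\wt\psi$ then
satisfies Grey's condition, so that the results of Section \ref{sec:levy} apply under
$\bN^{\wt\psi}$. We restrict $\lambda$ to integer values.

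\begin{proof}[Proof of Theorem \ref{main} {\rm(i)}]
We begin with the continuity of $\Lambda$. Fix $\ve>0$. For a pseudo-metric space $S$, let
$K(S)$ be the largest number of points of $S$ whose mutual distances exceed $\ve$. Set
$K_\lambda=K(\T_\lambda,d^{(\Lambda)})$, which is nondecreasing in $\lambda$. We combine
\eqref{link}, Proposition \ref{GW}, and Proposition \ref{marks} applied to $\wt\psi$. For
every $j\ge2$, this gives
$$\N(K_\lambda\ge j)=\lambda\,Q^{\wt\psi}_\lambda(K\ge j)
=\bN^{\wt\psi}\big(K(\T_\lambda)\ge j\big)\le\bN^{\wt\psi}\big(K(\T_H)\ge j\big).$$
The right-hand side is at most $\bN^{\wt\psi}(\max H>\ve/2)<\infty$, and it tends to $0$ as
$j\to\infty$ because $\T_H$ is compact. Consequently $\sup_\lambda K_\lambda<\infty$, $\N$ a.e.

Let $\lambda_0$ be a (random) value at which this supremum is attained. Choose
$K_{\lambda_0}$ points of $\T_{\lambda_0}$ with mutual $d^{(\Lambda)}$-distances exceeding
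$\ve$. If $\lambda\ge\lambda_0$ and $a\in\T_\lambda$, then by maximality one of these
points, say $a'$, satisfies $d^{(\Lambda)}(a,a')\le\ve$. Since $a\wedge a'$ is an ancestor
of $\pr_{\lambda_0}(a)$, we get
$$0\le\Lambda_a-\Lambda_{\pr_{\lambda_0}(a)}\le\Lambda_a-\Lambda_{a\wedge a'}\le\ve .$$
For an arbitrary $a\in\T_H$, we apply this to $\pr_\lambda(a)$ and let $\lambda\to\infty$.
By left-continuity along $\lb\rho,a\rb$, we still have
$0\le\Lambda_a-\Lambda_{\pr_{\lambda_0}(a)}\le\ve$. As $\ve$ was arbitrary, the
nondecreasing sequence of continuous functions $\Lambda\circ\pr_\lambda$ converges uniformly
to $\Lambda$. So $\Lambda$ is finite and continuous, $\N$ a.e.

We now view $\Lambda=(\Lambda_s)_{0\le s\le\sigma}$ as an element of $\cc$, and we identify
the law of $[\Lambda]$. Under $\N$, set $\Lambda^\lambda_s=\Lambda_{\pr_\lambda(p_H(s))}$.
Under $\bN^{\wt\psi}$, let $H^\lambda_s$ be the height of $\pr_\lambda(p_H(s))$. Both
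functions vanish outside the event $A_\lambda$, which has mass $\lambda$ in both cases.
Recall that $\pr_\lambda\circ p_H$ is a tour of $\T_\lambda$. On $A_\lambda$, $H^\lambda$ is
thus a contour of $\T_\lambda$, and, by Section \ref{sec:finite}, $\Lambda^\lambda$ is a
contour of $(\T_\lambda)^\Lambda$. These two ordered trees have the same conditional law
$Q^{\wt\psi}_\lambda$. Hence $[\Lambda^\lambda]$ under $\N$ and $[H^\lambda]$ under
$\bN^{\wt\psi}$ have the same law.

We have $\Lambda^\lambda\uparrow\Lambda$ and $H^\lambda\uparrow H$, uniformly. In particular
$\N(\max\Lambda>\ve)=\bN^{\wt\psi}(\max H>\ve)<\infty$. The maximum defines a continuous
function on $\ov\cc$. If $F$ is bounded and continuous on $\ov\cc$ and vanishes on
$\{\max\le\ve\}$, dominated convergence gives
$$\N\big(F([\Lambda])\big)=\bN^{\wt\psi}\big(F([H])\big).$$
Therefore the laws of $[\Lambda]$ and $[H]$ agree on $\{\max>0\}$. Both are carried by this
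set: for $\Lambda$, note that $\max\Lambda^\lambda>0$ a.e.\ on $A_\lambda$, and that the
union of the events $A_\lambda$ has full measure. The two laws are thus equal.

Finally we apply Lemma \ref{recover} to $\wt\psi$. By the equality of laws,
$\wt H=J([\Lambda])$ is well defined $\N$ a.e., and it is distributed as $J([H])=H$ under
$\bN^{\wt\psi}$. Since $\wt H\in\G$ and $[\wt H]=[\Lambda]$, part (a) of the lemma gives
$\Lambda=\wt H\circ\Gamma$, where the time change is
$$\Gamma_s=\lim_{k\to\infty}v_{n_k}^{-1}N_{n_k}(\Lambda,s)$$
and the constants are those associated with $\wt\psi$. If $(H',\Gamma')$ is another pair as
in the theorem, then $H'\in\G$ and $[H']=[\Lambda]$ a.e., so that
$(H',\Gamma')=(\wt H,\Gamma)$. The subordinate tree is coded by $s\mapsto\Lambda_s$
\cite[Proposition 5]{LG}, and a time change does not affect the tree coded by a function.
The subordinate tree is therefore isometric to $\T_{\wt H}$.
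\end{proof}

\section{The unbounded case}\label{sec:div}

Suppose now that \eqref{test} fails, so that $\int^\infty\D y/\wt\psi(y)=\infty$ by
\eqref{bounds}. Since $\int_{\wt w_r(\lambda)}^\lambda\D y/\wt\psi(y)=r$, we have
$\wt w_r(\lambda)\to\infty$ as $\lambda\to\infty$. By \eqref{Mlaw}, this already gives
$\N(\sup\Lambda>r)=\infty$ for every $r$. Because $\N$ is infinite, a further argument is
needed to see that the complementary event is negligible.

\begin{proof}[Proof of Theorem \ref{main} {\rm(ii)}]
By \eqref{defLambda}, the supremum in the statement is $\sup\Lambda$. It is enough to
prove that $\N(A_\mu\cap\{\sup\Lambda\le r\})=0$ for fixed $r,\mu>0$.

Let $\lambda>\mu$, and keep the notation $b$, $G$, $\ee$ of Section \ref{sec:GW}. Under
$\P^\lambda_x$, color each leaf of $\theta$ red, independently, with probability
$\psi(\mu)/\psi(\lambda)$. The red leaves play the role of the $\mu$-marks. Set
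$$D(x)=\lambda\,\P^\lambda_x(M\le r\hbox{ and some leaf is red}).$$
Then $D\le\bN^\psi(A_\mu)=\mu$, and $\N(A_\mu\cap\{\sup\Lambda\le r\})\le D(o)$. Put
$\nu=\wt w_r(\lambda)$ and $u=u_\nu$. By \eqref{Mlaw},
$$h(x):=\P^\lambda_x(M\le r)=1-u(x)/\lambda .$$

We decompose $\theta$ at the top of its first edge. The probability that this point is a
red leaf is $p_0\psi(\mu)/\psi(\lambda)=\psi(\mu)/(\lambda b)$. If it carries $k\ge2$
subtrees, the event defining $D$ requires that the local time increases by at most $r$ in
each of them, and that one of them has a red leaf. Given the position $y$ at that point,
this has probability at most $k\,h(y)^{k-1}D(y)/\lambda$. Hence
$$D(x)\le\psi(\mu)/b+E_x\big[G'(h(\xi_\ee))\,D(\xi_\ee)\big].$$
Set $g=1-\psi(u)/(bu)$, where $\psi(y)/y$ is read as $\psi'(0)$ at $y=0$. By convexity,
$$0\le G'(h)=1-\psi'(u)/b\le g\le1 .$$
Introduce the operator $Bf(x)=E_x[g(\xi_\ee)f(\xi_\ee)]$. The preceding bounds, and
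\eqref{eq} with $q=b$, give
\begin{equation}\label{two}
D\le\psi(\mu)/b+BD,\qquad u=Bu+\wt\psi(\nu)\,V^b .
\end{equation}
Let $0=S_0<S_1<\cdots$ be the points of an independent Poisson process of rate $b$, and
set $Z_j=g(\xi_{S_1})\cdots g(\xi_{S_j})$. Then $B^jf(x)=E_x[Z_jf(\xi_{S_j})]$ and
$V^b(x)=E_x[L_{S_1}]$. We iterate both relations in \eqref{two} $n$ times. Since $Z_j$ is
nonincreasing in $j$, we get
$$D(o)\le\frac{n\,\psi(\mu)}b+\mu\,E_o[Z_n],\qquad
\frac\nu{\wt\psi(\nu)}\ge\sum_{j=0}^{n-1}E_o\big[Z_j(L_{S_{j+1}}-L_{S_j})\big]
\ge E_o[Z_nL_{S_n}].$$
It follows that, for every $\eta>0$,
$$\N\big(A_\mu\cap\{\sup\Lambda\le r\}\big)\le\frac{n\,\psi(\mu)}b
+\mu\,P_o(L_{S_n}\le\eta)+\frac{\mu\,\nu}{\eta\,\wt\psi(\nu)} .$$
Fix $t>0$, take $n=\lceil bt\rceil$ and let $\lambda\to\infty$. Then $b\to\infty$ and
$S_n\to t$ in probability. Moreover $\nu\to\infty$, so that $\wt\psi(\nu)/\nu\to\infty$. The
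left-hand side is therefore at most $t\psi(\mu)+\mu P_o(L_{t/2}\le\eta)$. Since
$L_{t/2}>0$, $P_o$ a.s., we conclude by letting $\eta\to0$ and then $t\to0$.
\end{proof}

\section{Subordination by the maximum of a L\'evy process}\label{sec:max}

We use the following facts from \cite[Section VII.1]{Ber}. Let $Y_0=0$ and
$\ov Y_t=\sup_{s\le t}Y_s$. The process $Y$ enters $(0,\infty)$ immediately, and its first
passage times above positive levels form a possibly killed subordinator with exponent
$\Phi$. If $\ee_q$ is an independent exponential time of parameter $q$, then
\begin{equation}\label{WH}
E\big[e^{-a(\ov Y-Y)_{\ee_q}}\big]=\frac{q\,(a-\Phi(q))}{\Phi(q)\,(\kappa(a)-q)},
\qquad a>\Phi(q).
\end{equation}

\begin{proof}[Proof of Theorem \ref{maximum}]
Take $E=\R_+$ and $o=0$. Under $P_x$, let $L_t=(\ov Y_t-x)^+$ and $\xi_t=x+L_t-Y_t$.
Property (A1) follows from the strong Markov property of $Y$. Property (A2) follows from the
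facts above and the absence of positive jumps, and $\phi=\Phi$. When $(\xi,L)$ is indexed by
a tree, $x+L-\xi$ is the process $Y$ indexed by this tree, and for $x=0$ its running
maximum is $L$. This proves the first assertion.

The local time started from $x$ is positive somewhere on the tree exactly when the maximum
of $Y$ exceeds $x$. So \eqref{Mlaw} gives
$u_\lambda(x)=\lambda\P^\lambda_x(M>0)=\lambda\P^\lambda_0(M>x)=\wt w_x(\lambda)$. By
\eqref{formula}, \eqref{limm} and \eqref{WH},
\begin{equation}\label{levyeq}
\wt\psi(\lambda)=\Phi(0)\lambda+\int\psi\big(\wt w_x(\lambda)\big)\,m(\D x),\qquad
\int e^{-ax}m(\D x)=\frac{a-\Phi(0)}{\kappa(a)}\quad(a>\Phi(0)).
\end{equation}

Consider now the stable case, in which \eqref{test} clearly holds. A tree with law
$Q^\psi_\lambda$ is obtained from one with law $Q^\psi_1$ by multiplying lengths by
$\lambda^{1-\gamma}$. By the scaling of $Y$, lengths in the subordinate tree are then
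multiplied by $\lambda^{-1/p}$. Looking at the first edge in Proposition \ref{GW} (i), we
get $\wt\psi'(\lambda)=\lambda^{1/p}\wt\psi'(1)$. Hence $\wt\psi(\lambda)=C\lambda^{1+1/p}$
for some $C>0$, and $\wt w_x(1)=(1+Cx/p)^{-p}$. Moreover $\Phi(0)=0$ and
$m(\D x)=x^{\vartheta-2}\D x/(c_1\mathbf{\Gamma}(\vartheta-1))$. Since
$p\gamma=p+\vartheta$, equation \eqref{levyeq} at $\lambda=1$ becomes
$$C=\frac{c_0}{c_1\mathbf{\Gamma}(\vartheta-1)}\int_0^\infty
\frac{x^{\vartheta-2}\,\D x}{(1+Cx/p)^{p+\vartheta}}
=\frac{c_0}{c_1}\Big(\frac pC\Big)^{\vartheta-1}
\frac{p\,\mathbf{\Gamma}(p)}{\mathbf{\Gamma}(p+\vartheta)},$$
which gives the stated value of $C$.
\end{proof}

\section{The subordinate trees of the Brownian tree}\label{sec:CM}

A complete Bernstein function is a function of the form
\begin{equation}\label{cbf}
g(\lambda)=a_0+a_1\lambda+\int_{(0,\infty)}\frac\lambda{\lambda+s}\,\varsigma(\D s),
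\end{equation}
where $a_0,a_1\ge0$ and $\int(1+s)^{-1}\varsigma(\D s)<\infty$. We write CBF for the set of
these functions, and we recall the following facts from \cite[Chapters 6 and 7]{SSV}. The set
CBF is a convex cone. It is closed under composition and under finite pointwise limits, and
hence under mixtures with finite values. If $g\in\mathrm{CBF}$ and $g\not\equiv0$, then
$\lambda/g(\lambda)\in\mathrm{CBF}$.

We need two elementary observations. First, the identity
$$\int_0^\infty(e^{-\lambda x}-1+\lambda x)\,s^2e^{-sx}\,\D x=\frac{\lambda^2}{\lambda+s}$$
and Bernstein's theorem show that a branching mechanism $\psi$ is of class (CM) if and only
if $\psi(\lambda)/\lambda\in\mathrm{CBF}$. Second,
\begin{equation}\label{flip}
g\in\mathrm{CBF}\hbox{ and }g(\lambda)\le\lambda\hbox{ for all }\lambda>0
\quad\Longrightarrow\quad1-g(\lambda)/\lambda\in\mathrm{CBF}.
\end{equation}
Indeed, letting $\lambda\to0$ in the assumption gives $a_0=0$ and
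$a_2:=1-a_1-\int s^{-1}\varsigma(\D s)\ge0$. We then have
$1-g(\lambda)/\lambda=a_2+\int\frac\lambda{\lambda+s}\,s^{-1}\varsigma(\D s)$.

\begin{proof}[Proof of Theorem \ref{classif}]
Suppose that $g(y)=\psi(y)/y$ belongs to CBF. The iteration used in Lemma \ref{solution}
need not preserve CBF, so we perturb the equation. For $n\ge1$, set
$$F_n(y)=\frac{ny}{n+g(y)},\qquad\chi_n(y)=n\big(y-F_n(y)\big)=\frac{n\,\psi(y)}{n+g(y)} .$$
Then $F_n\in\mathrm{CBF}$, $0\le F_n(y)\le y$, and $\chi_n\to\psi$ uniformly on compact
sets. With $\chi=\chi_n$ and $q=n$, equation \eqref{equ} reads
$$u(x)=\lambda\,E_x[e^{-n\tau_0}]
+E_x\Big[\int_0^{\tau_0}ne^{-nt}F_n(u(\xi_t))\,\D t\Big].$$
We iterate the right-hand side starting from $0$. By induction, each iterate is bounded by
$\lambda$ and, for fixed $x$, belongs to CBF as a function of $\lambda$. The iterates
increase to a solution $u^{(n)}_\lambda$ with the same two properties. By \eqref{eqc}, the
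associated constant $c_n(\lambda)$ satisfies
$$\frac{c_n(\lambda)}\lambda=\phi(n)\Big(1-\frac1\lambda\,
E_o\Big[\int_0^\infty ne^{-nt}F_n\big(u^{(n)}_\lambda(\xi_t)\big)\D t\Big]\Big).$$
This function belongs to CBF by \eqref{flip}. On the other hand, \eqref{stab} shows that
$u^{(n)}_\lambda\to u_\lambda$ uniformly on $E$. Using \eqref{eqc} with $q=1$, we deduce that
$c_n(\lambda)\to\wt\psi(\lambda)$. Therefore $\wt\psi(\lambda)/\lambda\in\mathrm{CBF}$, which
is the first assertion.

The mechanism $2\lambda^2$ is of class (CM), and the law of a L\'evy tree determines its
mechanism, through the law of its height. Together with Theorem \ref{main}, this proves the
``only if'' part.

For the converse we follow the construction of \cite{BLL}. Let $\psi(\lambda)=2\lambda^2$.
Let $\psi_1$ be of class (CM) and satisfy Grey's condition, and write
$\psi_1(\lambda)/\lambda$ in the form \eqref{cbf}. Let $\Pi$ be the image of $\varsigma$
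under $s\mapsto1/(2s)$, so that $\int(1\wedge t)\,\Pi(\D t)<\infty$. Under $P_x$, for
$x\in E=[0,\infty]$, let $S$ be a subordinator started from $x$, with drift $a_1/2$ and L\'evy
measure $\Pi$, sent to $\infty$ at rate $a_0$. Since $\psi_1(\lambda)/\lambda$ is unbounded,
either $a_1>0$ or $\Pi$ is infinite. So $S$ is strictly increasing as long as it is finite.
Set
$$L_t=\inf\{r\ge0:S_r>t\},\qquad\xi_t=S_{L_t}-t,\qquad o=0 .$$
Then $L$ is continuous, $\xi$ is c\`adl\`ag, $\tau=S$, and (A2) holds. We use the filtration
of $S$ time-changed by $L$. If $T$ is a stopping time of this filtration, then $L_T$ is a
stopping time for $S$, and the strong Markov property of $S$ at $L_T$ gives (A1).

Under $P_x$, we have $L_t>0$ if and only if $t>x$. By \eqref{Mlaw} and \eqref{flow}, it
follows that $u_\lambda(x)=w_x(\lambda)=\lambda/(1+2\lambda x)$, and $u_\lambda(\infty)=0$.
The compensation formula gives, for $f\ge0$ with $f(\infty)=0$,
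$$\int f\,\D m=\frac{a_1}2f(0)+\int\Pi(\D t)\int_0^tf(x)\,\D x .$$
Finally $\int_0^t\psi(w_x(\lambda))\,\D x=\lambda-w_t(\lambda)$, so that \eqref{formula} yields
$$\wt\psi(\lambda)=a_0\lambda+a_1\lambda^2
+\int\frac{\lambda^2}{\lambda+1/(2t)}\,\Pi(\D t)=\psi_1(\lambda).$$
By \eqref{bounds}, condition \eqref{test} holds. Theorem \ref{main} (i) then shows that the
subordinate tree is the $\psi_1$-L\'evy tree.
\end{proof}

\end{document}
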